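\documentclass{amsart}
\usepackage{amsmath,amssymb,hyperref}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\CO}{\mathcal{O}}
\newcommand{\CA}{\mathcal{A}}
\newcommand{\CG}{\mathcal{G}}
\newcommand{\CR}{\mathcal{R}}
\newcommand{\CT}{\mathcal{T}}
\newcommand{\CX}{\mathcal{X}}
\newcommand{\CZ}{\mathcal{Z}}
\newcommand{\fM}{\mathfrak{M}}
\newcommand{\fJ}{\mathfrak{J}}
\newcommand{\fU}{\mathfrak{U}}
\newcommand{\gl}{\mathfrak{gl}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\Fl}{\mathrm{Fl}}
\newcommand{\red}{\mathrm{red}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Bun}{Bun}
\DeclareMathOperator{\Hilb}{Hilb}
\DeclareMathOperator{\Spec}{Spec}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
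\newtheorem{lemma}[theorem]{Lemma}

\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\title{Theta divisors on non-reduced curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We compute the cohomology of a general sheaf in every irreducible component of the stack of pure sheaves supported on a fixed curve in a smooth surface. The curve may be singular, reducible and non-reduced. It follows that the theta divisor contains no component of any fiber of a Hitchin or Beauville--Mukai system, which extends results of Beauville and Alexeev for nodal curves. As an application, we classify the irreducible components of all varieties of isospectral matrix polynomials. In particular, the components of the nilpotent bicone of $\gl_n$ correspond to the score sequences of tournaments with $n$ players.
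\end{abstract}

\maketitle

\section{Introduction}

\subsection{Sheaves on planar curves}

On a smooth curve of genus $g$, a general line bundle of degree $g-1$ has no cohomology. This is why the effective line bundles of that degree form a divisor, the theta divisor. When the curve degenerates, its Jacobian is replaced by a moduli space of sheaves with many irreducible components, and the theta function could vanish identically on some of them. The degenerations which occur in Hitchin and Beauville--Mukai systems are curves in a smooth surface, and the most degenerate ones are non-reduced.

We work over $\C$. Let $S$ be a smooth projective surface, and let
\[
C=m_1C_1+\dots+m_rC_r
\]
be a nonzero effective divisor, where the $C_i$ are distinct integral curves with generic points $\eta_i$. A coherent sheaf $F$ on $C$ is \emph{pure} if it has no nonzero subsheaf with finite support. Its \emph{cycle} is $[F]=\sum_i \mathrm{length}(F_{\eta_i})\,C_i$, which is locally constant in flat families of sheaves on $C$. We denote by $\fM(C)$ the stack of pure sheaves on $C$ with $[F]=C$. It is algebraic and locally of finite type, and up to nilpotents it is the fiber over $C$ of the support map for pure one-dimensional sheaves on $S$.

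Given an ample line bundle $H$ on $C$, a sheaf $F\in\fM(C)$ is \emph{semistable} if
\begin{equation}
\label{eq: semistable}
\chi(F')\le \frac{\deg_H[F']}{\deg_H C}\,\chi(F)\quad \text{for all } F'\subseteq F.
\end{equation}
For $\chi(F)=0$ this condition does not depend on $H$. Let $M(C)$ be the projective moduli space of semistable sheaves in $\fM(C)$ with $\chi=0$, and let $\Theta\subseteq M(C)$ be the locus where $H^0(F)\neq 0$. It is the zero set of the canonical section of the determinant line bundle. We call $F$ \emph{acyclic} if $H^0(F)=H^1(F)=0$.

\subsection{Cohomology of a general sheaf}

Every subsheaf $F'\subseteq F$ gives a lower bound $h^0(F)\ge \chi(F')$. Our main result says that for a general sheaf, in any component, the best of these bounds is attained.

\begin{theorem}
\label{thm: main intro}
Let $Y$ be an irreducible component of $\fM(C)$. Then a general $F\in Y$ satisfies
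\[
h^0(F)=\max\left\{\chi(F')\mid 0\subseteq F'\subseteq F\right\}.
\]
\end{theorem}

There are no assumptions on $S$, on the singularities of the $C_i$ or on the multiplicities $m_i$. In particular, $\fM(C)$ need not be equidimensional, and the sheaves in $Y$ need not be invertible at any point of $C$.

\begin{corollary}
\label{cor: theta intro}
a) If $Y$ contains a semistable sheaf, then a general $F\in Y$ has at most one nonzero cohomology group.

b) The locus $\Theta$ contains no irreducible component of $M(C)$.
\end{corollary}

When $S$ is a K3 surface, this applies to all fibers of the Beauville--Mukai systems. When $S$ is the projective completion of a line bundle on a curve, it applies to all fibers of the twisted Hitchin systems for $\GL_n$, including the global nilpotent cone.

\begin{remark}
For nodal curves, the multidegrees which contain an acyclic line bundle were determined by Beauville \cite{beauville-prym}, and Corollary \ref{cor: theta intro}(b) is part of Alexeev's description of the canonical compactified Jacobian \cite{alexeev}. The theta divisor of an integral curve was studied by Soucaris \cite{soucaris} and Esteves \cite{esteves}. For non-reduced curves, irreducible components of $\fM(C)$ have been described for ribbons \cite{chen-kass}, for primitive multiple curves \cite{savarese} and for the global nilpotent cone \cite{bozec}. We do not know of an earlier general vanishing theorem in the non-reduced case. Such a theorem is false for curves which do not lie on a smooth surface, see Example \ref{ex: Raynaud}.
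\end{remark}

\subsection{Isospectral varieties}

Theorem \ref{thm: main intro} has a concrete consequence in linear algebra. Fix $n,k\ge 1$, and let $\CR$ be the vector space of matrix polynomials
\[
A(z)=A_0+A_1z+\dots+A_kz^k,\quad A_j\in\gl_n.
\]
For a polynomial $P=y^n+p_1(z)y^{n-1}+\dots+p_n(z)$ with $\deg p_j\le jk$, we consider the \emph{isospectral variety}
\[
\CR_P=\left\{A\in\CR\mid \det(y-A(z))=P\right\}.
\]

\begin{definition}
\label{def: graph}
Write $P=P_1^{m_1}\cdots P_r^{m_r}$, where the $P_i\in\C[z,y]$ are distinct, irreducible, and monic of degree $n_i$ in $y$. The graph $\Gamma_P$ has vertex set
\begin{equation}
\label{eq: def V}
V=\{(i,l)\mid 1\le i\le r,\ 1\le l\le m_i\},
\end{equation}
and $kn_in_{i'}$ edges between any two distinct vertices $(i,l)$ and $(i',l')$. A \emph{score vector} of $\Gamma_P$ is the vector of outdegrees of an orientation of $\Gamma_P$. A vector $s\in\Z^V$ is \emph{sorted} if $s_{i,1}\le\dots\le s_{i,m_i}$ for all $i$.
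\end{definition}

\begin{theorem}
\label{thm: isospectral intro}
a) For every $P$, the variety $\CR_P$ has pure dimension $(k+2)\binom n2$, and its irreducible components are in bijection with the sorted score vectors of $\Gamma_P$.

b) Let $a\in\gl_n$ be a regular matrix which is the leading coefficient of some element of $\CR_P$. Then $\{A\in\CR_P\mid A_k=a\}$ has pure dimension $k\binom n2$, and its irreducible components are in bijection with the same set.
\end{theorem}

\begin{remark}
For a smooth spectral curve $P=0$, the relation between $\CR_P$ and the complement of the theta divisor is classical, see \cite{beauville-spectral}. For nodal spectral curves, Izosimov \cite{izosimov} described the isospectral varieties in terms of lattice points of graphical zonotopes, which are the score vectors above. Theorem \ref{thm: isospectral intro} allows arbitrary singularities and multiplicities.
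\end{remark}

Two special cases, both with $k=1$, have been studied in Lie theory. The first is the \emph{nilpotent bicone} of $\gl_n$, the variety of pairs of matrices all of whose linear combinations are nilpotent. It equals $\CR_{y^n}$.

\begin{corollary}
\label{cor: bicone intro}
The irreducible components of the nilpotent bicone of $\gl_n$ are in bijection with the score sequences $s_1\le\dots\le s_n$ of tournaments with $n$ players. At a general point $A=A_0+A_1z$ of the component labeled by $s$, the subbundle $\ker A^{n-j}\subseteq\CO_{\PP^1}^n$ has degree
\[
\binom j2-(s_1+\dots+s_j).
\]
\end{corollary}

For $n=1,\dots,8$ the number of components is therefore $1,1,2,4,9,22,59,167$. The second special case is the Mishchenko--Fomenko integrable system $x\mapsto\det(y-x-za)$ on $\gl_n$ attached to a regular matrix $a$. Theorem \ref{thm: isospectral intro}(b) describes the components of all its fibers. For the fiber through the origin we get the following.

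\begin{corollary}
\label{cor: MF intro}
Let $m_1,\dots,m_r$ be the multiplicities of the eigenvalues of $a$. The irreducible components of the Mishchenko--Fomenko fiber through $0$ are in bijection with the orbits of $\mathfrak S_{m_1}\times\dots\times\mathfrak S_{m_r}$ on the score vectors of the complete graph with $n$ vertices.
\end{corollary}

\begin{remark}
Charbonnel and Moreau \cite{charbonnel-moreau} proved that the nilpotent bicone of a reductive Lie algebra is a complete intersection. They also constructed some of its components and obtained lower bounds for their number. The fibers of Mishchenko--Fomenko systems are equidimensional by \cite{moreau}. Crooks and R\"oser \cite{crooks-roser} reduced the count of components of the zero fiber to the count of those which are not induced from a parabolic subalgebra. Corollaries \ref{cor: bicone intro} and \ref{cor: MF intro} complete both counts in type $A$.
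\end{remark}

\subsection{Organization of the paper}

In Section \ref{sec: twists} we deform a sheaf by regluing it with its own local automorphisms, and compute the cohomology of a general such deformation. This proves Theorem \ref{thm: main intro} and Corollary \ref{cor: theta intro}. In Section \ref{sec: glb} we use a smooth map from the Hilbert scheme of $C$ to label the components whose general point is a generalized line bundle, and we make Theorem \ref{thm: main intro} explicit for them, see Theorem \ref{thm: components}. In Section \ref{sec: isospectral} we show that only these components contribute to isospectral varieties, and deduce Theorem \ref{thm: isospectral intro} and its corollaries. We end with examples.

\subsection{Further questions}

The nilpotent bicone and the Mishchenko--Fomenko systems are defined for every reductive Lie algebra, but our results cover only type $A$. The proof of Theorem \ref{thm: twist} needs the centralizer of a Higgs field to be an associative algebra, and we do not know a replacement for this in other types.

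\section{Twists of modules on a curve}
\label{sec: twists}

\subsection{Definition and basic properties}

Let $X$ be a smooth connected projective curve, and let $\CA$ be a sheaf of unital associative $\CO_X$-algebras which is locally free of finite rank. An \emph{$\CA$-bundle} is a left $\CA$-module which is locally free of finite rank over $\CO_X$. An \emph{$\CA$-subbundle} of an $\CA$-bundle $E$ is an $\CA$-submodule $E'$ such that $E/E'$ is locally free over $\CO_X$. Restriction to the generic point $\eta\in X$ identifies the $\CA$-subbundles of $E$ with the $\CA_\eta$-submodules of $E_\eta$.

Let $\CG$ be the group scheme of units of $\CA$. It is the open subset of the total space of $\CA$ where the determinant of left multiplication does not vanish, so it is smooth and affine over $X$. Given a $\CG$-torsor $Q$, we can form the \emph{twists}
\[
\CA^Q=Q\times^{\CG}\CA,\qquad E^Q=Q\times^{\CG}E,
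\]
where $\CG$ acts on $\CA$ by conjugation. The functor $E\mapsto E^Q$ is an exact equivalence between $\CA$-modules and $\CA^Q$-modules, whose inverse is the twist by the opposite torsor. In particular, the $\CA^Q$-subbundles of $E^Q$ are exactly the twists of the $\CA$-subbundles of $E$.

For a smooth affine group scheme over $X$, the stack of torsors $\Bun_{\CG}$ is a smooth algebraic stack, locally of finite type \cite[Proposition 1]{heinloth}. The first order deformations of $Q$ are classified by $H^1(X,\CA^Q)$. We fix a smooth irreducible variety $T$ and a smooth morphism $T\to\Bun_{\CG}$ whose image contains the trivial torsor. We write $\CA^t$ and $E^t$ for the twists by the torsor corresponding to $t\in T$. For every $t$ the Kodaira--Spencer map
\begin{equation}
\label{eq: KS}
T_tT\to H^1(X,\CA^t)
\end{equation}
is surjective. Since $T$ is connected, we have $\chi(E^t)=\chi(E)$.

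\begin{lemma}
\label{lem: cup product}
Let $G$ be an $\CA$-bundle, and let $t\in T$ be a point where $h^0(G^t)$ takes its minimal value. Suppose that a section $\sigma\in H^0(G^t)$ generates $G^t$ over $\CA^t$ at the generic point of $X$. Then $H^1(G^t)=0$.
\end{lemma}

\begin{proof}
Consider the map $\CA^t\to G^t$, $a\mapsto a\sigma$. Its cokernel has finite support and $X$ is a curve, so the induced map
\begin{equation}
\label{eq: cup}
H^1(X,\CA^t)\to H^1(X,G^t)
\end{equation}
is surjective. We claim that it is also zero.

The function $h^0$ is constant near $t$ and $T$ is reduced. By Grauert's theorem, $\sigma$ extends to a section of the family of twists over a neighborhood of $t$. By the surjectivity of \eqref{eq: KS}, it therefore extends to the first order deformation of $G^t$ defined by any class in $H^1(X,\CA^t)$. If this class is represented by a cocycle $(a_{ij})$, then the deformation is glued by the automorphisms $1+\varepsilon a_{ij}$, and $\sigma$ extends if and only if the cocycle $(a_{ij}\sigma)$ is a coboundary. So \eqref{eq: cup} is zero.
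\end{proof}

\subsection{Sections of a general twist}

\begin{theorem}
\label{thm: twist}
Assume that the $\CA$-bundle $E$ has only finitely many $\CA$-subbundles. Then for general $t\in T$ there is an $\CA$-subbundle $E'\subseteq E$ such that
\[
H^1\left((E')^t\right)=0\quad\text{and}\quad H^0\left((E/E')^t\right)=0.
\]
In particular, $h^0(E^t)=\chi(E')$.
\end{theorem}

\begin{proof}
There are finitely many pairs $E'\subseteq E''$ of $\CA$-subbundles of $E$. Since $T$ is irreducible, a general $t\in T$ minimizes $h^0((E''/E')^t)$ for all these pairs at once. Fix such a $t$.

Let $E'$ be maximal among the $\CA$-subbundles with $H^1((E')^t)=0$. It exists because the zero subbundle has this property. Suppose that $(E/E')^t$ has a nonzero section $\sigma$. The saturation of $\CA^t\sigma$ is a nonzero $\CA^t$-subbundle of $(E/E')^t$, so it equals $(E''/E')^t$ for some $\CA$-subbundle $E''\supsetneq E'$. By Lemma \ref{lem: cup product} applied to $G=E''/E'$, we get $H^1((E''/E')^t)=0$. Then $H^1((E'')^t)=0$, which contradicts the maximality of $E'$.

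Therefore $H^0((E/E')^t)=0$, and $h^0(E^t)=h^0((E')^t)=\chi((E')^t)=\chi(E')$.
\end{proof}

\begin{remark}
The vanishing of \eqref{eq: cup} at a general point of a family is a standard device. It appears, for example, in Faltings' cohomological criterion for semistability \cite{faltings}. Theorem \ref{thm: twist} is also similar in form to Schofield's formula for general representations of a quiver \cite{schofield}. The role of the finiteness assumption is that $t$ can be chosen before the subbundle $E''$, which depends on $t$.
\end{remark}

\subsection{Sheaves on planar curves}

We return to the curve $C\subset S$. The surface enters only through the next lemma.

\begin{lemma}
\label{lem: finite}
Let $F$ be a coherent sheaf on $C$. Then $\bigoplus_iF_{\eta_i}$ has finitely many submodules over the algebra $\prod_i\End_{\CO_{C,\eta_i}}(F_{\eta_i})$.
\end{lemma}

\begin{proof}
The stalk $F_{\eta_i}$ is a module of finite length over the discrete valuation ring $\CO_{S,\eta_i}$. Hence it is a finite direct sum of cyclic modules, each of which has finitely many submodules. The projections to these summands belong to the algebra in question. So every submodule over this algebra is a direct sum of submodules of the cyclic summands.
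\end{proof}

\begin{proof}[Proof of Theorem \ref{thm: main intro}]
The sheaves in $Y$ which lie on no other component of $\fM(C)$, and at which $h^0$ takes its minimal value on $Y$, form a nonempty open subset of $Y$. Let $F$ be one of them.

Choose a finite morphism $\pi:C\to X=\PP^1$, and put
\[
E=\pi_*F,\qquad \CA=\pi_*\mathcal{E}nd_{\CO_C}(F).
\]
Since $F$ is pure, $E$ is locally free, and so is $\CA\subseteq\mathcal{E}nd_{\CO_X}(E)$. The generic fibers of $E$ and $\CA$ are the module and the algebra of Lemma \ref{lem: finite}, so $E$ has finitely many $\CA$-subbundles.

The action of $\CG$ on $E$ commutes with that of $\pi_*\CO_C$. Therefore each twist $E^t$ is a $\pi_*\CO_C$-module, and we can write $E^t=\pi_*F^t$. The $F^t$ form a flat family of pure sheaves on $C$, parametrized by $T$ and containing $F$. This defines a morphism $T\to\fM(C)$. Its image is irreducible and contains $F$, so it lies in $Y$.

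Let $t$ and $E'$ be as in Theorem \ref{thm: twist}. Since $E'$ is an $\CA$-submodule, it is a $\pi_*\CO_C$-submodule, so $E'=\pi_*F'$ for a subsheaf $F'\subseteq F$. By the minimality of $h^0(F)$ we get
\[
h^0(F)\le h^0(F^t)=\chi(F').
\]
On the other hand, $\chi(F'')\le h^0(F'')\le h^0(F)$ for every subsheaf $F''\subseteq F$. This proves the theorem.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor: theta intro}]
a) Semistability is an open condition, so a general $F\in Y$ is semistable. By \eqref{eq: semistable} and Theorem \ref{thm: main intro} we get $h^0(F)=\max(0,\chi(F))$.

b) If $F$ is acyclic and $F'\subseteq F$ has $\chi(F')=0$, then $F'$ and $F/F'$ are acyclic. Hence a semistable sheaf with $\chi=0$ is acyclic if and only if its Jordan--H\"older factors are, and $\Theta$ is the complement of the image of the acyclic sheaves. Every component of $M(C)$ is dominated by a component of the semistable locus of $\fM(C)$. By (a), a general sheaf in the latter is acyclic.
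\end{proof}

\begin{example}
\label{ex: Raynaud}
Raynaud \cite{raynaud} constructed a semistable vector bundle $R$ on a smooth curve $X$ such that $\chi(R)=0$ and $H^0(R\otimes\xi)\neq0$ for every line bundle $\xi$ of degree $0$. Taking $\CA=\CO_X$, we see that the finiteness assumption in Theorem \ref{thm: twist} cannot be dropped.

Now let $L$ be a line bundle on $X$ with $\chi(L)=0$, and let $C=\Spec_X(\CO_X\oplus (R\otimes L^{-1}))$, where the second summand is an ideal of square zero. The line bundles $F$ on $C$ with $\chi(F|_X)=0$ form a nonempty open substack of the stack of sheaves on $C$. Each of them is an extension
\[
0\to R\otimes\xi\to F\to L\otimes\xi\to0
\]
with $\deg\xi=0$. So it is semistable with $\chi(F)=0$, and it has a section. Thus Corollary \ref{cor: theta intro} fails for this non-planar curve.
\end{example}

\section{Generalized line bundles}
\label{sec: glb}

\subsection{Definition and notation}

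A sheaf $F\in\fM(C)$ is a \emph{generalized line bundle} if $F_{\eta_i}\cong\CO_{C,\eta_i}$ for all $i$. Equivalently, there are only finitely many points of $C$ where the fiber of $F$ has dimension at least two. This is an open condition, and we denote the corresponding open substack by $\fJ(C)\subseteq\fM(C)$.

For a divisor $D=\sum j_iC_i$ with $0\le j_i\le m_i$, let $F_D$ be the quotient of $F|_D$ by its maximal subsheaf with finite support. A pure quotient of $F$ is determined by its generic stalks. So the pure quotients of a generalized line bundle $F$ are exactly the sheaves $F_D$.

Define $V$ by \eqref{eq: def V}, and write $C_v=C_i$ for $v=(i,l)$. For $J\subseteq V$ and $s\in\Z^V$ we put
\[
s(J)=\sum_{v\in J}s_v,\qquad e(J)=\sum_{\{v,w\}\subseteq J}C_v\cdot C_w,
\]
where the second sum is over the two-element subsets of $J$. To $D$ we associate the subset $J_D=\{(i,l)\mid l\le j_i\}$. Fix a very ample line bundle $\CO(1)$ on $S$. The Riemann--Roch theorem on $S$ gives
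\begin{equation}
\label{eq: RR}
\chi(\CO_D(q))=\sum_{v\in J_D}\chi(\CO_{C_v}(q))-e(J_D),\qquad q\in\Z.
\end{equation}

\begin{definition}
A generalized line bundle $F$ has \emph{type} $s\in\Z^V$ if
\begin{equation}
\label{eq: type}
\chi(F_D)=s(J_D)-e(J_D)\quad\text{for all } 0\le D\le C.
\end{equation}
\end{definition}

A generalized line bundle need not have a type. If it has one, then the type is unique, as one sees by taking $D=lC_i$.

\subsection{The Hilbert scheme}

Let $p\in C_i$ be a smooth point of $C_{\red}$, and let $u$ be a local equation of $C_i$ at $p$. We call a subscheme of $S$ of length $l$ supported at $p$ \emph{transversal} if its coordinate ring is generated by $u$, that is, equals $\C[u]/(u^l)$. Its intersection with $jC_i$ has length $\min(l,j)$. In particular, it is contained in $C$ if and only if $l\le m_i$.

For $b\in\Z_{\ge0}^V$, let $H_b\subset\Hilb(C)=\bigsqcup_N\Hilb^N(C)$ be the set of subschemes which are disjoint unions of transversal subschemes, with $b_{i,l}$ of them of length $l$ and supported on $C_i$. The next lemma is a version of a result of Luan \cite{luan}; we include the short proof.

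\begin{lemma}
\label{lem: Hilb}
The sets $H_b$ are locally closed. Their closures are distinct, and they are the irreducible components of $\Hilb(C)$.
\end{lemma}

\begin{proof}
We use two classical facts. The scheme $\Hilb^N(S)$ is smooth of dimension $2N$ \cite{fogarty}. The variety of subschemes of length $l$ supported at a given point of $S$ is irreducible of dimension $l-1$ \cite{briancon}.

The subscheme $\Hilb^N(C)\subset\Hilb^N(S)$ is the zero locus of a section of the rank $N$ vector bundle with fiber $H^0(\CO_Z(C))$ at $Z$. So all its components have dimension at least $N$.

Consider the larger locus of subschemes of $S$ of length $N$ whose support lies in $C$. Stratify it by fixing the length at each singular point of $C_{\red}$ and, for each $i$, the multiset of lengths at the other points of $C_i$. Each stratum is irreducible, and its dimension is $N$ minus the number of singular points in the support. Hence every component of $\Hilb^N(C)$ is the closure of a stratum of dimension $N$. The unions of transversal subschemes form a dense open subset of such a stratum. They lie in $C$ if and only if all lengths on $C_i$ are at most $m_i$, in which case this open subset is one of the $H_b$.

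Conversely, the $H_b$ with $\sum l\,b_{i,l}=N$ are disjoint, irreducible and of dimension $N=\dim\Hilb^N(C)$. So their closures are distinct components.
\end{proof}

\subsection{The Abel map}

Following Altman and Kleiman \cite{altman-kleiman}, for $q\in\Z$ we consider the Abel map
\[
\alpha_q:\Hilb(C)\to\fJ(C),\qquad Z\mapsto I_Z(q),
\]
where $I_Z\subseteq\CO_C$ is the ideal of $Z$.

\begin{lemma}
\label{lem: type}
If $Z\in H_b$, then $I_Z(q)$ has type $s$, where
\begin{equation}
\label{eq: s from b}
s_{i,l}=\chi(\CO_{C_i}(q))-\sum_{l'\ge l}b_{i,l'}.
\end{equation}
For fixed $q$, this formula is a bijection between $\Z_{\ge0}^V$ and the set of sorted vectors $s$ with $s_{i,m_i}\le\chi(\CO_{C_i}(q))$ for all $i$.
\end{lemma}

\begin{proof}
Let $F=I_Z(q)$ and $D=\sum j_iC_i$. The map $F|_D\to\CO_D(q)$ is an isomorphism at the generic points of $D$, and $\CO_D$ is pure. So $F_D$ is the image of this map, and
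\[
\chi(F_D)=\chi(\CO_D(q))-\mathrm{length}(Z\cap D)=\chi(\CO_D(q))-\sum_{i,l'}b_{i,l'}\min(l',j_i).
\]
The last sum equals $\sum_{(i,l)\in J_D}\sum_{l'\ge l}b_{i,l'}$, so \eqref{eq: type} follows from \eqref{eq: RR}. The second claim is clear.
\end{proof}

Let $\omega_C$ be the dualizing sheaf of $C$, which is a line bundle. Let $\fJ_q\subseteq\fJ(C)$ be the open substack where $H^0(F\otimes\omega_C(-q))=0$, and let $\fU_q$ be the intersection of $\fJ_q$ with the image of $\alpha_q$.

\begin{lemma}
\label{lem: Abel}
a) The set $\fU_q$ is open, and the map $\alpha_q:\alpha_q^{-1}(\fJ_q)\to\fU_q$ is smooth with irreducible fibers. In particular, it induces a bijection on irreducible components.

b) Every $F\in\fJ(C)$ belongs to $\fU_q$ for all $q\gg0$.
\end{lemma}

\begin{proof}
a) By Serre duality, $\Hom(F,\CO_C(q))$ is dual to $H^1(F\otimes\omega_C(-q))$. Over $\fJ_q$ these spaces form a vector bundle, compatibly with base change. The injective maps form an open substack of its total space. An injective map $F\to\CO_C(q)$ has cokernel of finite length, because both sheaves have cycle $C$. So this open substack is $\alpha_q^{-1}(\fJ_q)$, and $\alpha_q$ is the restriction of the projection of the vector bundle. The last claim holds for any open surjection with irreducible fibers.

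b) Since $F$ is pure, we have $F\in\fJ_q$ for $q\gg0$. For $q\gg0$ the sheaf $\mathcal{H}om(F,\CO_C(q))$ is globally generated, so its general section is an isomorphism at all $\eta_i$. By purity, such a section is injective.
\end{proof}

\subsection{Components and their cohomology}

\begin{theorem}
\label{thm: components}
a) For every sorted $s\in\Z^V$ there is a unique irreducible component $Y_s$ of $\fJ(C)$ whose general member has type $s$. Every component of $\fJ(C)$ is of this form.

b) Given a finite subset of $C$, a general $F\in Y_s$ is invertible in a neighborhood of it.

c) A general $F\in Y_s$ satisfies
\[
\chi(F)=s(V)-e(V),\qquad h^1(F)=\max_{J\subseteq V}\,\bigl(e(J)-s(J)\bigr).
\]
In particular, $Y_s$ contains an acyclic sheaf if and only if
\begin{equation}
\label{eq: inequalities}
s(V)=e(V)\quad\text{and}\quad s(J)\ge e(J)\ \text{ for all } J\subseteq V.
\end{equation}
\end{theorem}

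\begin{proof}
a) Let $Y$ be a component of $\fJ(C)$. By Lemma \ref{lem: Abel} it meets $\fU_q$ for $q\gg0$. By Lemmas \ref{lem: Hilb} and \ref{lem: Abel}, a general member of $Y$ is then of the form $I_Z(q)$ with $Z$ general in some $H_b$. By Lemma \ref{lem: type} it has a sorted type. If two components give the same type, choose $q$ which works for both. Then they give the same $b$ by \eqref{eq: s from b}, so they are equal.

It remains to show that every sorted $s$ occurs. For $q\gg0$ it comes from some $b$ by \eqref{eq: s from b}. Pick $Z\in H_b$ and put $F=I_Z(q)$. Choose $q'>q$ with $F\in\fJ_{q'}$, and a general curve $B\in|\CO(q'-q)|$. Then $B\cap C$ is a union of transversal subschemes and is disjoint from $Z$. So $Z'=Z\sqcup(B\cap C)$ belongs to some $H_{b'}$, and $I_{Z'}(q')\cong F$. Thus $H_{b'}$ meets $\alpha_{q'}^{-1}(\fJ_{q'})$, and by Lemma \ref{lem: Abel} it dominates a component of $\fJ(C)$. All sheaves in $\alpha_{q'}(H_{b'})$ have the same type as $F$, which is $s$.

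b) A general $Z\in H_b$ avoids the given finite set.

c) The formula for $\chi(F)$ is \eqref{eq: type} with $D=C$. Since $\fJ(C)$ is open in $\fM(C)$, the closure of $Y_s$ is a component of $\fM(C)$, and Theorem \ref{thm: main intro} gives
\[
h^1(F)=\max_{F'\subseteq F}\,\bigl(-\chi(F/F')\bigr).
\]
Dividing $F/F'$ by a subsheaf with finite support can only decrease its Euler characteristic. So the maximum is attained at a pure quotient, and
\[
h^1(F)=\max_{0\le D\le C}\,\bigl(e(J_D)-s(J_D)\bigr).
\]
Finally, for any $J\subseteq V$ put $D=\sum_{v\in J}C_v$. Then $e(J)=e(J_D)$, and $s(J)\ge s(J_D)$ because $s$ is sorted. So we may take the maximum over all $J$. The last claim follows since acyclicity is an open condition.
\end{proof}

\begin{remark}
For ribbons and for primitive multiple curves, descriptions of the components as in part (a) can be found in \cite{chen-kass,savarese}. For nodal curves, \eqref{eq: inequalities} is equivalent to Beauville's condition in \cite{beauville-prym}.
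\end{remark}

\section{Isospectral varieties}
\label{sec: isospectral}

\subsection{Dimension}

We regard $A\in\CR$ as a map $\CO_{\PP^1}^n\to\CO_{\PP^1}(k)^n$, and put
\[
d=(k+2)\binom n2.
\]
Recall that a matrix is regular if it has a cyclic vector. Let $\CZ\subset\CR$ be the closed subset of those $A$ for which $A(z)$ is not regular for any $z$. Equivalently, $A$ is not regular as a matrix over $\C(z)$.

\begin{lemma}
\label{lem: nilpotent}
We have $\dim\CR_{y^n}\le d$ and $\dim(\CR_{y^n}\cap\CZ)<d$.
\end{lemma}

\begin{proof}
For $A\in\CR_{y^n}$ the kernels $\ker A^j$ form a flag of subbundles of $\CO_{\PP^1}^n$. Fix the ranks $r_j$ of $\ker A^j/\ker A^{j-1}$, and let $\Fl$ be the corresponding variety of partial flags in $\C^n$. Its dimension is
\[
\delta=\frac12\Bigl(n^2-\sum_jr_j^2\Bigr)\le\binom n2,
\]
with equality only if all $r_j\le1$, that is, only if $A\notin\CZ$. So it is enough to show that the set of $A$ with the given ranks has dimension at most $(k+2)\delta$.

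We identify $T^*\Fl$ with the variety of pairs $(K_\bullet,x)$, where $x\in\gl_n$ satisfies $xK_j\subseteq K_{j-1}$. Let $\CX$ be the total space of $\Omega^1_{\Fl}\boxtimes\CO(k)$ over $\Fl\times\PP^1$. A section of $\CX\to\PP^1$ is a flag of subbundles $K_\bullet$ of $\CO^n_{\PP^1}$ together with an element of $\CR$ which maps $K_j$ to $K_{j-1}(k)$. In particular, $A$ and its kernels define a section $\sigma$. Let $f:\PP^1\to\Fl$ be the underlying map. The tangent space to the scheme of sections at $\sigma$ is $H^0(\CT)$, where $\CT=\sigma^*T_{\CX/\PP^1}$ fits in an exact sequence
\[
0\to f^*\Omega^1_{\Fl}\otimes\CO(k)\to\CT\to f^*T_{\Fl}\to0.
\]
So $\CT$ has rank $2\delta$ and degree $k\delta$.

The action of $\GL_n$ on $\CX$ gives a map $\gl_n\otimes\CO_{\PP^1}\to\CT$. For general $z$, the conjugacy class of the nilpotent matrix $A(z)$ has dimension $n^2-\sum r_j^2=2\delta$, so the orbit of $\sigma(z)$ is open in the fiber of $\CX$. Hence this map is generically surjective, and $H^1(\CT)=0$. Therefore $h^0(\CT)=(k+2)\delta$.

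The sections with $H^1(\CT)=0$ form a countable union of varieties of dimension at most $(k+2)\delta$. Their images in $\CR$ cover the constructible set under consideration, and the bound follows.
\end{proof}

\begin{remark}
Lemma \ref{lem: nilpotent} is a genus zero form of the dimension estimate for the global nilpotent cone in \cite{chaudouard-laumon}.
\end{remark}

\begin{proposition}
\label{prop: dimension}
For every $P$, each irreducible component of $\CR_P$ has dimension $d$ and is not contained in $\CZ$.
\end{proposition}

\begin{proof}
The varieties $\CR_P$ are the fibers of a map from $\CR$ to an affine space of dimension $\sum_{j=1}^n(jk+1)$. So all their components have dimension at least
\[
(k+1)n^2-k\binom{n+1}2-n=d.
\]
The local dimension of the fiber through $A$ is an upper semicontinuous function on $\CR$. It is invariant under rescaling of $A$, so it is maximal at $A=0$. By Lemma \ref{lem: nilpotent} we get $\dim\CR_P\le d$. The same argument, applied to the restriction of the map to the closed cone $\CZ$, gives $\dim(\CR_P\cap\CZ)<d$.
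\end{proof}

\subsection{Irreducible components}

We will use the following theorem of Hakimi \cite{hakimi}, which for complete graphs is due to Landau \cite{landau}. Let $\Gamma$ be a finite graph with vertex set $V$, without loops but possibly with multiple edges. Then $s\in\Z^V$ is the vector of outdegrees of an orientation of $\Gamma$ if and only if, for every $J\subseteq V$, the sum $s(J)$ is at least the number of edges with both ends in $J$, with equality for $J=V$.

\begin{proof}[Proof of Theorem \ref{thm: isospectral intro}]
a) Let $S$ be the projective completion of the total space of $\CO_{\PP^1}(k)$. Let $C$ be the curve $P=0$ in this total space, and let $\pi:C\to\PP^1$ be the projection. We have $C=\sum m_iC_i$, where $C_i$ is the curve $P_i=0$. The curve $C_i$ is linearly equivalent to $n_i$ times the zero section, so $C_i\cdot C_{i'}=kn_in_{i'}$ for all $i,i'$. Thus $e(J)$ is the number of edges of $\Gamma_P$ with both ends in $J$.

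We recall the spectral correspondence \cite{BNR}. Since the total space of $\CO(k)$ is affine over $\PP^1$, the functor $\pi_*$ identifies pure sheaves on it which are finite over $\PP^1$ with pairs $(E,\phi)$, where $E$ is a vector bundle and $\phi:E\to E(k)$. This identification is compatible with families. The sheaf attached to $(E,\phi)$ is the cokernel of $y-\phi$, so its cycle is the divisor of $\det(y-\phi)$. It is acyclic if and only if $E\cong\CO(-1)^n$.

It follows that the open locus of acyclic sheaves in $\fM(C)$ is, up to nilpotents, the quotient stack $[\CR_P/\GL_n]$. The sheaf attached to $A$ is a generalized line bundle if and only if $\C(z)^n$ is a cyclic module over $\C(z)[A]$, that is, if and only if $A\notin\CZ$.

The group $\GL_n$ is connected, and $\CR_P\setminus\CZ$ is dense in $\CR_P$ by Proposition \ref{prop: dimension}. So the components of $\CR_P$ are in bijection with the components of $\fJ(C)$ which contain an acyclic sheaf. By Theorem \ref{thm: components} these are the $Y_s$ with $s$ sorted and satisfying \eqref{eq: inequalities}. By Hakimi's theorem, such $s$ are the sorted score vectors of $\Gamma_P$. The dimension is given by Proposition \ref{prop: dimension}.

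b) Let $U\subseteq\CR_P$ be the open subset where $A_k$ is regular. The matrix $A_k$ is the value of $A$ at $\infty\in\PP^1$. So it is regular whenever the sheaf attached to $A$ is invertible near $\pi^{-1}(\infty)$. By Theorem \ref{thm: components}(b), the set $U$ is dense in $\CR_P$.

The characteristic polynomial of $A_k$ is determined by $P$, so for $A\in U$ the matrix $A_k$ is conjugate to $a$. Therefore the conjugation map
\[
\GL_n\times\{A\in\CR_P\mid A_k=a\}\to U
\]
is a torsor under the centralizer of $a$. This centralizer is the group of units of $\C[a]$, which is connected of dimension $n$. Hence the components of $\{A\in\CR_P\mid A_k=a\}$ are in bijection with those of $\CR_P$, and they have dimension $d-(n^2-n)=k\binom n2$.
\end{proof}

\begin{proof}[Proof of Corollaries \ref{cor: bicone intro} and \ref{cor: MF intro}]
For $k=1$ and $P=y^n$, the graph $\Gamma_P$ is the complete graph with $n$ vertices, and its sorted score vectors are the score sequences of tournaments. Let $F$ be the sheaf attached to $A\in\CR_{y^n}\setminus\CZ$. The only $A$-invariant subbundle of rank $n-j$ is $\ker A^{n-j}$, so
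\[
\pi_*F_{jC_1}=\left(\CO^n_{\PP^1}/\ker A^{n-j}\right)\otimes\CO(-1).
\]
The Euler characteristic of this bundle is $-\deg\ker A^{n-j}$. Now the formula in Corollary \ref{cor: bicone intro} follows from \eqref{eq: type}.

For Corollary \ref{cor: MF intro} we apply Theorem \ref{thm: isospectral intro}(b) to $P=\det(y-za)=\prod_i(y-a_iz)^{m_i}$, where the $a_i$ are the distinct eigenvalues of $a$. The graph $\Gamma_P$ is again complete with $n$ vertices. Each orbit of $\mathfrak S_{m_1}\times\dots\times\mathfrak S_{m_r}$ on its score vectors contains exactly one sorted vector.
\end{proof}

\subsection{Examples}

\begin{example}
Let $n=2$ and $P=y^2$. The sorted score vectors are $(j,k-j)$ with $0\le j\le k/2$. The corresponding component is the closure of the set of matrices
\[
c\begin{pmatrix}uv&-u^2\\ v^2&-uv\end{pmatrix},\qquad \deg u,\deg v\le j,\quad \deg c\le k-2j.
\]
Its dimension is $2(j+1)+(k-2j+1)-1=k+2$, as Theorem \ref{thm: isospectral intro} predicts.
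\end{example}

\begin{example}
The nilpotent bicone of $\gl_3$ has two components. The sequence $(0,1,2)$ labels the pairs of matrices which are strictly upper triangular in a common basis. The sequence $(1,1,1)$ labels the component which contains the pencil
\[
\begin{pmatrix}0&1&0\\ z&0&1\\ 0&-z&0\end{pmatrix},
\]
whose kernel is spanned by $(1,0,-z)$ and has degree $-1$. For $\gl_4$ there are four components, labeled by $(0,1,2,3)$, $(0,2,2,2)$, $(1,1,1,3)$ and $(1,1,2,2)$.

A common invariant subspace of $A_0$ and $A_1$ is the same as an $A$-invariant subbundle of degree $0$. So by Corollary \ref{cor: bicone intro}, a general pair in the component labeled by $s$ acts irreducibly on $\C^n$ if and only if $s_1+\dots+s_j>\binom j2$ for all $0<j<n$.
\end{example}

\begin{example}
Suppose that $a$ has distinct eigenvalues. Then the components of the Mishchenko--Fomenko fiber through $0$ correspond to all score vectors of the complete graph. By \cite{kleitman-winston}, their number equals the number of forests on $n$ labeled vertices, which is $1,2,7,38,291$ for $n=1,\dots,5$. For $n=3$, six of the components are the nilradicals of the Borel subalgebras containing $a$, and there is exactly one more.
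\end{example}

\begin{thebibliography}{99}

\bibitem{alexeev} V. Alexeev, \emph{Compactified Jacobians and Torelli map}, Publ. Res. Inst. Math. Sci. 40 (2004), 1241--1265.

\bibitem{altman-kleiman} A. Altman and S. Kleiman, \emph{Compactifying the Picard scheme}, Adv. Math. 35 (1980), 50--112.

\bibitem{beauville-prym} A. Beauville, \emph{Prym varieties and the Schottky problem}, Invent. Math. 41 (1977), 149--196.

\bibitem{beauville-spectral} A. Beauville, \emph{Jacobiennes des courbes spectrales et syst\`emes hamiltoniens compl\`etement int\'egrables}, Acta Math. 164 (1990), 211--235.

\bibitem{BNR} A. Beauville, M. S. Narasimhan and S. Ramanan, \emph{Spectral curves and the generalised theta divisor}, J. Reine Angew. Math. 398 (1989), 169--179.

\bibitem{bozec} T. Bozec, \emph{Irreducible components of the global nilpotent cone}, Int. Math. Res. Not. (2022).

\bibitem{briancon} J. Brian\c{c}on, \emph{Description de $\Hilb^n\C\{x,y\}$}, Invent. Math. 41 (1977), 45--89.

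\bibitem{charbonnel-moreau} J.-Y. Charbonnel and A. Moreau, \emph{Nilpotent bicone and characteristic submodule of a reductive Lie algebra}, Transform. Groups 14 (2009), 319--360.

\bibitem{chaudouard-laumon} P.-H. Chaudouard and G. Laumon, \emph{Un th\'eor\`eme du support pour la fibration de Hitchin}, Ann. Inst. Fourier 66 (2016), 711--727.

\bibitem{chen-kass} D. Chen and J. L. Kass, \emph{Moduli of generalized line bundles on a ribbon}, J. Pure Appl. Algebra 220 (2016), 822--844.

\bibitem{crooks-roser} P. Crooks and M. R\"oser, \emph{On the fibres of Mishchenko--Fomenko systems}, Doc. Math. 25 (2020), 1195--1239.

\bibitem{esteves} E. Esteves, \emph{Very ampleness for theta on the compactified Jacobian}, Math. Z. 226 (1997), 181--191.

\bibitem{faltings} G. Faltings, \emph{Stable $G$-bundles and projective connections}, J. Algebraic Geom. 2 (1993), 507--568.

\bibitem{fogarty} J. Fogarty, \emph{Algebraic families on an algebraic surface}, Amer. J. Math. 90 (1968), 511--521.

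\bibitem{hakimi} S. L. Hakimi, \emph{On the degrees of the vertices of a directed graph}, J. Franklin Inst. 279 (1965), 290--308.

\bibitem{heinloth} J. Heinloth, \emph{Uniformization of $\mathcal G$-bundles}, Math. Ann. 347 (2010), 499--528.

\bibitem{izosimov} A. Izosimov, \emph{Matrix polynomials, generalized Jacobians, and graphical zonotopes}, preprint (2015).

\bibitem{kleitman-winston} D. Kleitman and K. Winston, \emph{Forests and score vectors}, Combinatorica 1 (1981), 49--54.

\bibitem{landau} H. G. Landau, \emph{On dominance relations and the structure of animal societies III. The condition for a score structure}, Bull. Math. Biophys. 15 (1953), 143--148.

\bibitem{luan} Y. Luan, \emph{Irreducible components of Hilbert scheme of points on non-reduced curves}, preprint (2022).

\bibitem{moreau} A. Moreau, \emph{A remark on Mishchenko--Fomenko algebras and regular sequences}, Selecta Math. (N.S.) 24 (2018), 2651--2657.

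\bibitem{raynaud} M. Raynaud, \emph{Sections des fibr\'es vectoriels sur une courbe}, Bull. Soc. Math. France 110 (1982), 103--125.

\bibitem{savarese} M. Savarese, \emph{Generalized line bundles on primitive multiple curves and their moduli}, preprint (2019).

\bibitem{schofield} A. Schofield, \emph{General representations of quivers}, Proc. London Math. Soc. 65 (1992), 46--64.

\bibitem{soucaris} A. Soucaris, \emph{The ampleness of the theta divisor on the compactified Jacobian of a proper and integral curve}, Compositio Math. 93 (1994), 231--242.

\end{thebibliography}

\end{document}
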